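\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\LA}{\mathcal L_A}
\newcommand{\LB}{\mathcal L_B}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\spn}{span}

\title{Q-Nets in Quadrics and Triangular Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Bobenko and Fairley that the last vertex of a square Q-net lies in a quadric through the other vertices if and only if the two last Laplace transforms are conjugate points. The symmetric form of the quadric is written as a triangular form plus its transpose. Triangularity persists when a lattice path is moved across a planar quad, and the theorem is read off from the two halves of the boundary of the net.
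\end{abstract}

\section{Introduction}

Q-nets are maps from the square lattice to $\RP^n$ whose elementary quads are planar. They are the discrete counterparts of conjugate-line parametrisations \cite{Sauer, DDG}. Q-nets in quadrics were studied in \cite{Doliwa99}. They include circular nets, for which the quadric is the M\"obius quadric.

Intersecting the opposite edge-lines of each quad of a Q-net $P$ produces two further Q-nets, the Laplace transforms $\LA P$ and $\LB P$ \cite{Doliwa97}. Bobenko and Fairley \cite{BF} used the iterated transforms to investigate circular nets with spherical parameter lines, and their techniques were later adapted to K{\oe}nigs nets \cite{AF}. The incidence theorems and the termination theorems for Laplace sequences in \cite{BF} rest on the following result.

We write $[m]:=\{1,\ldots,m\}$, and $n\geq 2$ is arbitrary.

\begin{thm}[{\cite[Theorem 1.1]{BF}}]\label{thm: main}
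Let $m\geq 2$. Consider a Q-net $P:[m]\times[m]\to\RP^n$ whose transforms $\LA^dP$ and $\LB^dP$ are well defined Q-nets for every $d\in[m-1]$, so that $A:=\LA^{m-1}P$ and $B:=\LB^{m-1}P$ are single points. Let $\mathcal Q$ be a quadric through all the vertices $P_{i,j}$ with $(i,j)\neq(m,m)$. Then, $P_{m,m}\in\mathcal Q$ if and only if $A$ and $B$ are conjugate relative to $\mathcal Q$.
\end{thm}

The proof in \cite{BF}, which is the only earlier proof known to us, follows conjugacy along the whole Laplace sequence. It uses a lemma on six conjugacy conditions between two quads, and the fact that $\LA$ and $\LB$ are mutually inverse. After the cases $m=2$ and $m=3$, each step of an induction applies the theorem to four subnets of size $m-1$ and to one subnet of size $m-2$.

In this article, none of these ingredients is needed, because the Laplace transforms and the quadric are treated separately. In Section~\ref{section: Laplace}, there is no quadric. We only record that $A$ is a linear combination of the first row of the net and also of the last row, and likewise for $B$ and the columns. In Section~\ref{section: quadrics}, the form of the quadric is split as $\beta(u,v)+\beta(v,u)$, where $\beta$ is triangular along both halves of the boundary. This step involves no Laplace transforms. On the pair $A,B$, one half of the boundary makes one summand vanish. The other half reduces the other summand to the value of $\beta$ at $P_{m,m}$.

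The proof is self-contained. Section~\ref{section: Laplace} reproves known facts in the form that we need: lifts to the maximal dimension are taken from Affolter and Fairley \cite[Lemma 4.2]{AF}, and the position of $A$ and $B$ is noted in the proof of \cite[Corollary 3.3]{BF}. Splitting a symmetric form into triangular halves is a classical device, familiar from Seifert forms and from semiorthogonal bases. See \cite{Bondal} for changes of basis that preserve triangularity. The contribution here is Lemma~\ref{lem: staircase}, which shows that the quads of a Q-net in a quadric provide such changes of basis.

\textbf{Genericity assumption:} As in \cite{BF}, it is understood that no three vertices of a quad of a Q-net are collinear. This applies to $P$ and to the transforms in Theorem~\ref{thm: main}. No other genericity is used, and $\mathcal Q$ may be degenerate. The convention cannot simply be dropped: if $m=2$ and $P_{1,2},P_{1,1},P_{2,1}$ lie in a line of $\mathcal Q$, then $A=P_{1,2}$ and $B=P_{2,1}$ are conjugate for every $P_{2,2}$ outside that line.

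\section{Lifts and Laplace Transforms}\label{section: Laplace}

The \emph{Laplace transforms} of a Q-net $P:[m]\times[m]\to\RP^n$ are given, for $i,j\in[m-1]$, by
\begin{align*}
\LA P(i,j)&:=(P_{i,j}\vee P_{i+1,j})\cap(P_{i,j+1}\vee P_{i+1,j+1}),\\
\LB P(i,j)&:=(P_{i,j}\vee P_{i,j+1})\cap(P_{i+1,j}\vee P_{i+1,j+1}).
\end{align*}
Along a \emph{row}, the index $j$ is fixed. Along a \emph{column}, the index $i$ is fixed.

\begin{defn}
A \emph{lift} of $P$ consists of a linear map $\pi:W\to\R^{n+1}$ and vectors $x_{i,j}\in W$ such that $[\pi x_{i,j}]=P_{i,j}$ and such that the four vectors of each quad are linearly dependent.
\end{defn}

Any three vectors of a quad are independent, because their images under $\pi$ are independent. So, each quad of a lift has coefficients $\lambda,\mu,\nu\in\R$ such that
\begin{equation}\label{eq: quad}
x_{i+1,j+1}=\lambda x_{i,j+1}+\mu x_{i,j}+\nu x_{i+1,j}.
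\end{equation}

There is always a \emph{free} lift, meaning one in which the $2m-1$ vectors of the first row and the first column form a basis of $W$. Indeed, representative vectors $p_{i,j}\in\R^{n+1}$ of the points $P_{i,j}$ satisfy equations of the form \eqref{eq: quad}. Place a basis of $W:=\R^{2m-1}$ on the first row and column, and define the other $x_{i,j}$ by the same equations. The linear map $\pi$ that satisfies $\pi x_{i,j}=p_{i,j}$ on the basis then satisfies it for all $i,j$.

\begin{lem}\label{lem: rows}
Let $P$ be a Q-net as in Theorem~\ref{thm: main}. For any lift of $P$, there are vectors $a,b\in W$ such that $[\pi a]=A$, $[\pi b]=B$ and
\begin{align*}
a&\in\spn\{x_{i,1}\}_{i\in[m]}, & a&\in x_{m,m}+\spn\{x_{i,m}\}_{i<m},\\
b&\in\spn\{x_{1,j}\}_{j\in[m]}, & b&\in x_{m,m}+\spn\{x_{m,j}\}_{j<m}.
\end{align*}
\end{lem}

\begin{proof}
By symmetry, it suffices to find $a$. We use induction, starting from $a=x_{1,1}$ for $m=1$. For $m\geq2$, rearrange \eqref{eq: quad} as
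\[
x'_{i,j}:=x_{i+1,j+1}-\lambda x_{i,j+1}=\mu x_{i,j}+\nu x_{i+1,j}.
\]
The vector $\pi x'_{i,j}$ is non-zero since $P_{i,j+1}\neq P_{i+1,j+1}$, and the two expressions show that it represents $\LA P(i,j)$. They also show that $x'_{i,j},x'_{i+1,j},x'_{i,j+1},x'_{i+1,j+1}$ lie in the span of the three vectors $x_{i,j+1},x_{i+1,j+1},x_{i+2,j+1}$. So, $x'$ is a lift of $\LA P$. The vector $a$ that the induction hypothesis provides for $x'$ also serves for $x$: use the second expression on the first row of $x'$, and the first expression on its last row.
\end{proof}

\section{Q-Nets in Quadrics}\label{section: quadrics}

Let $\p$ be a symmetric bilinear form that defines $\mathcal Q$. Fix a free lift of $P$.

A \emph{staircase} is the sequence $e_1,\ldots,e_{2m-1}$ of the vectors $x_{i,j}$ along a lattice path from $(1,m)$ to $(m,1)$, each step of which increases $i$ or decreases $j$ by one. The \emph{lower} staircase runs along the first column and then along the first row. The \emph{upper} staircase runs along the last row and then along the last column. (See Figure~\ref{figure: staircases}.) A bilinear form $\beta$ on $W$ is \emph{triangular} on a staircase if $\beta(e_r,e_s)=0$ whenever $r<s$.

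\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray!50] (0,0) grid (3,3);
\draw[very thick,->] (0,3)--(0,0)--(3,0);
\node[left] at (0,1.5) {$b$};
\node[below] at (1.5,0) {$a$};
\node[below left] at (0,0) {$x_{1,1}$};
\begin{scope}[shift={(5,0)}]
\draw[gray!50] (0,0) grid (3,3);
\draw[very thick,->] (0,3)--(0,2)--(1,2)--(1,1)--(3,1)--(3,0);
\draw[very thick,dashed] (1,2)--(2,2)--(2,1);
\node[above] at (1,2) {$e_{t-1}$};
\node[below left] at (1,1) {$e_t$};
\node[below] at (2,1) {$e_{t+1}$};
\node[above right] at (2,2) {$e'_t$};
\end{scope}
\begin{scope}[shift={(10,0)}]
\draw[gray!50] (0,0) grid (3,3);
\draw[very thick,->] (0,3)--(3,3)--(3,0);
\node[above] at (1.5,3) {$a$};
\node[right] at (3,1.5) {$b$};
\node[above right] at (3,3) {$x_{m,m}$};
\end{scope}
\end{tikzpicture}
\caption{The lower staircase, a flip, and the upper staircase. Each side is labelled by the vector of Lemma~\ref{lem: rows} that lies in its span. On the left, $b$ comes before $a$. On the right, $a$ comes before $b$.}
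\label{figure: staircases}
\end{figure}

\begin{lem}\label{lem: staircase}
Let $m\geq2$ and suppose that $P_{i,j}\in\mathcal Q$ for all $(i,j)\neq(m,m)$. There is a bilinear form $\beta$ on $W$ that is triangular on both the lower and the upper staircase, and such that
\begin{equation}\label{eq: split}
\p(\pi u,\pi v)=\beta(u,v)+\beta(v,u)\qquad\text{for all }u,v\in W.
\end{equation}
\end{lem}

\begin{proof}
The lower staircase is a basis of $W$. On this basis, define $\beta(e_r,e_s):=\p(\pi e_r,\pi e_s)$ for $r>s$, and $\beta(e_r,e_s):=0$ for $r\leq s$. Then, \eqref{eq: split} holds because $\p(\pi e_r,\pi e_r)=0$ for all $r$. Taking $u=v=x_{i,j}$ in \eqref{eq: split} gives
\begin{equation}\label{eq: diagonal}
\beta(x_{i,j},x_{i,j})=0\qquad\text{for all }(i,j)\neq(m,m).
\end{equation}

Now suppose that $\beta$ is triangular on a staircase that contains $x_{i,j+1},x_{i,j},x_{i+1,j}$ as its terms $e_{t-1},e_t,e_{t+1}$. \emph{Flip} the staircase across this quad by replacing $e_t$ with $e'_t:=x_{i+1,j+1}$. By \eqref{eq: quad}, $e'_t$ is a linear combination of $e_{t-1},e_t,e_{t+1}$. By triangularity and \eqref{eq: diagonal}, each of these three vectors $v$ satisfies
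\[
\beta(e_r,v)=0\quad\text{for }r<t,\qquad\qquad\beta(v,e_s)=0\quad\text{for }s>t.
\]
So, the same holds for $v=e'_t$, and $\beta$ is triangular on the flipped staircase. Flipping across all the quads, row by row, turns the lower staircase into the upper staircase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $a,b$ from Lemma~\ref{lem: rows} and $\beta$ from Lemma~\ref{lem: staircase}.

On the lower staircase, $b$ is a combination of $e_1,\ldots,e_m$ and $a$ is a combination of $e_m,\ldots,e_{2m-1}$, where $e_m=x_{1,1}$. By triangularity and \eqref{eq: diagonal}, $\beta(b,a)=0$.

On the upper staircase, $a$ is $x_{m,m}$ plus a combination of earlier terms, and $b$ is $x_{m,m}$ plus a combination of later terms. By triangularity, $\beta(a,b)=\beta(x_{m,m},x_{m,m})$.

Therefore, by \eqref{eq: split},
\[
\p(\pi a,\pi b)=\tfrac12\,\p(\pi x_{m,m},\pi x_{m,m}).
\]
The left side vanishes if and only if $A$ and $B$ are conjugate. The right side vanishes if and only if $P_{m,m}\in\mathcal Q$.
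\end{proof}

Lemma~\ref{lem: staircase} makes no assumption on the Laplace transforms. So, it also applies to nets whose Laplace sequence terminates before $A$ and $B$ are reached, for which the two intersections below can be larger than points. Compare \cite[Corollary 3.3]{BF}.

\begin{cor}
Let $P:[m]\times[m]\to\mathcal Q\subset\RP^{2m-2}$, where $m\geq2$, be a Q-net whose vertices span $\RP^{2m-2}$. Let $H_j$ be the join of the $j$-th row and let $V_i$ be the join of the $i$-th column. Then, every point of $H_1\cap H_m$ is conjugate to every point of $V_1\cap V_m$ relative to $\mathcal Q$.
\end{cor}

\begin{proof}
By \eqref{eq: quad}, the first row and column span the whole space. So, representative vectors of the vertices form a free lift with $\pi=\mathrm{id}$. Let $[a]\in H_1\cap H_m$ and $[b]\in V_1\cap V_m$. The lower staircase gives $\beta(b,a)=0$. Because $\beta(x_{m,m},x_{m,m})=0$, the upper staircase gives $\beta(a,b)=0$. By \eqref{eq: split}, $\p(a,b)=0$.
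\end{proof}

\end{document}
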